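# A short proof of the Sylow tower theorem for supersoluble skew braces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ballester-Bolinches, Esteban-Romero, Ferrara, Pérez-Calabuig and Trombetti proved that the factors of a supersoluble skew brace, finite or infinite, can be arranged in a standard order. We prove a more general statement directly from the definitions, with one lemma. Two factors in the wrong order form an abelian brace, up to index 2, and multiplication by a prime exchanges them.

## 1. The theorem and what is new

A *brace* here means a skew left brace [4]: a set $B$ with two group operations satisfying $a(b+c)=ab-a+ac$. The formula $\lambda_a(b)=-a+ab$ defines a homomorphism $\lambda\colon(B,\cdot)\to\operatorname{Aut}(B,+)$.

An *ideal* is a $\lambda$-invariant normal subgroup of both groups. Its additive and multiplicative cosets coincide and form a quotient brace. The *socle* is
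$$\operatorname{Soc}(B)=\{x\in B: xb=x+b=b+x\ \text{ for all } b\in B\}.$$

A brace $B$ is *supersoluble* [1, Definition 3.1] if it has a series of ideals $0=I_0<\dots<I_n=B$ in which each factor $I_{i+1}/I_i$ either has prime order, or is infinite cyclic and lies in $\operatorname{Soc}(B/I_i)$. The main structure theorem of [1] is the following.

**Theorem A** ([1, Theorem 3.11]). *Every supersoluble brace $B$ has a finite series of ideals whose factors, from the bottom up, are:*

1. *factors of odd prime order, in non-increasing order of size;*
2. *infinite cyclic factors, each in the socle of the corresponding quotient of $B$;*
3. *factors of order $2$.*

### Previous work

The corresponding theorem for groups is due to Zappa [6, 5.4.8]. Its classical proof exchanges adjacent factors, as do the proof in [1] and ours. For braces, the difficulty is to show that the new terms are ideals and that the new infinite factors lie in the socle. The proof in [1] uses:

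- Zappa's theorem;
- an imported result on braces with infinite cyclic multiplicative group;
- an imported structure theorem for almost polycyclic braces [1, Theorem 3.10];
- a comparison of additive and multiplicative torsion through infinitely many finite quotients;
- star-product computations to verify the socle condition.

I know of no other proof of Theorem A. Its finite case is quoted from [1] in [2]. Truman's general Sylow theorem [7] concerns subbraces of finite braces and does not supply a series of ideals.

### What is new

Our proof uses none of the five ingredients above. Two observations replace them.

- For two adjacent factors in the wrong order, the maps $\lambda_a-\mathrm{id}$ are homomorphisms from the upper factor to the lower one. They therefore vanish on a subgroup of index at most 2, where the two operations then coincide.
- On that subgroup, the exchange is the first isomorphism theorem applied to multiplication by a prime. It preserves the action of $B$ on the infinite factors, so the socle condition is inherited automatically.

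The argument never uses the socle hypothesis, and so it proves the more general Theorem B below. That theorem also contains Zappa's theorem for all supersoluble groups. Theorem A does not: the trivial brace on the infinite dihedral group is not supersoluble.

Sections 2 and 3 contain the entire proof, including the termination of the exchanges. Section 4 deduces the Sylow towers and gives short proofs of two other principal results of [1].

## 2. Abelian factors as modules

A brace is *abelian* if its two operations coincide and are commutative. Let $K\le L$ be ideals of $B$ with $L/K$ abelian. For each $b\in B$, the maps
$$\alpha_b(x)=-b+x+b,\qquad \lambda_b(x)=-b+bx,\qquad \gamma_b(x)=b^{-1}xb$$
induce automorphisms of the abelian group $L/K$. We call this group with operators a *module*. Such triples of actions are standard in the extension theory of braces [5]. We use three immediate facts.

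**(M1)** *The submodules of $L/K$ correspond to the ideals of $B$ between $K$ and $L$.* This is the definition of an ideal.

**(M2)** *Whether $L/K$ lies in $\operatorname{Soc}(B/K)$ depends only on its isomorphism type as a module.* Indeed, $\lambda_b\gamma_b(x)=-b+xb$. So the condition says that every $\alpha_b$ and every $\lambda_b\gamma_b$ acts as the identity.

Call $L/K$ a *cyclic factor* if it is an abelian brace whose group is cyclic of prime or infinite order.

**(M3)** *Multiplication by an integer is a module endomorphism. In particular, a cyclic factor is isomorphic to each of its non-zero submodules.*

Every factor of prime order $p$ is a cyclic factor, because its map $\lambda\colon C_p\to\operatorname{Aut}(C_p)$ is trivial. A *cyclic series* is a finite series of ideals of $B$ with cyclic factors. Rank the possible orders of the factors as
$$2\prec\infty\prec3\prec5\prec7\prec\cdots.$$
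A cyclic series is *sorted* if the orders of its factors, read from the bottom up, are non-increasing for $\prec$.

**Theorem B.** *If a brace $B$ has a cyclic series from $0$ to $B$, then it has a sorted one with the same infinite factors, up to module isomorphism.*

The series defining a supersoluble brace is cyclic, so Theorem A follows from Theorem B and (M2). Zappa's theorem is the case of Theorem B in which the two operations of $B$ coincide.

## 3. The proof

**Exchange Lemma.** *Let $H<K<L$ be ideals of $B$ such that $K/H$ and $L/K$ are cyclic factors of orders $s\prec t$. Then there is a cyclic series from $H$ to $L$ whose factors have orders, from the bottom up,*

- *$(t,s)$ or $(s)$, if $t$ is an odd prime;*
- *$(\infty,2,2,2)$, in the remaining case $(s,t)=(2,\infty)$.*

*The infinite factor, if there is one, keeps its isomorphism type as a module.*

*Proof.* Passing to $B/H$, we may assume $H=0$.

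The group $\operatorname{Aut}(K,+)$ has order $s-1$ if $s$ is prime, and order $2$ if $s=\infty$. It is therefore trivial when $t=\infty$, and has order less than $t$ when $t$ is prime. In either case, every action of $L/K$ on $(K,+)$ by automorphisms is trivial.

Since $K$ is an abelian brace, the actions of $L$ on $K$ by additive conjugation and by $\lambda$ both factor through $L/K$. Hence both are trivial. The first of these facts shows that $(L,+)$ is abelian, as it has a central subgroup with cyclic quotient. The second shows that, for $a\in L$, the endomorphism $\lambda_a-\mathrm{id}$ of $(L,+)$ kills $K$. Its image lies in $K$, because $L/K$ is an abelian brace. Thus
$$\lambda_a-\mathrm{id}\ \text{ induces a group homomorphism }\ L/K\to K\qquad(a\in L).\tag{$*$}$$

*Suppose $t$ is an odd prime.* Since $K$ has no element of order $t$, the maps $(*)$ vanish. So $L$ is an abelian brace, and hence a module. Multiplication by $t$ is a module homomorphism $L\to K$ which is injective on $K$. Its kernel $Q$ is an ideal by (M1). It embeds in $L/K$, so it has order $t$ or $1$. By (M3),
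$$L/Q\cong tL\cong K.$$
Take the series $0\le Q<L$, omitting $Q$ if it is zero.

*Suppose $(s,t)=(2,\infty)$.* Then $(L,+)\cong\mathbb Z\oplus C_2$. Put $A=2L+K$, which is an ideal by (M1) applied to $L/K$. Since $|K|=2$, the maps $(*)$ vanish on $A/K$. So $A$ is an abelian brace, and hence a module. Multiplication by $2$ on $A$ has kernel $K$, so by (M3),
$$2A\cong A/K\cong L/K.$$
Take the series $0<2A<2A+K<A<L$. Its terms are ideals by (M1), and its last three factors have order $2$. ∎

*Proof of Theorem B.* Let $0=I_0<\dots<I_n=B$ be a cyclic series. We insert its factors one at a time. Suppose the part from $0$ to $I_i$ has been replaced by a sorted cyclic series of ideals of $B$. Put the factor $I_{i+1}/I_i$, of order $t$, on top. As long as the factor immediately below it has order $s\prec t$, apply the lemma to that pair.

Each application either deletes the factor of order $t$ or moves it down one place, so the process stops. The list of the other orders is unchanged, except that an entry $2$ may become $2,2,2$. That list therefore stays sorted, and $t$, if it survives, ends in its correct place. We obtain a sorted cyclic series from $0$ to $I_{i+1}$. The infinite factors keep their isomorphism types throughout. ∎

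## 4. Complements

Nothing in this section is needed for Theorems A and B.

### Sylow towers

**Corollary 1** ([1, Corollary 3.13] for supersoluble braces). *Let $B$ have a cyclic series from $0$ to $B$, and let $p$ be a prime. The elements whose order is finite and has only prime divisors greater than $p$ are the same in $(B,+)$ and in $(B,\cdot)$, and they form an ideal. In particular, a finite supersoluble brace has a Sylow tower of ideals.*

*Proof.* In a sorted series, the factors of prime order greater than $p$ come first. Let $U$ be the term at which they end. By Lagrange's theorem, every element of $U$ has an order of the stated kind in both groups. An element outside $U$ has a non-zero image in some higher factor, which is infinite cyclic or has prime order at most $p$. So its order is not of the stated kind in either group. ∎

### Multipermutation level

In [1, Lemma 3.16(1)], the next statement is deduced from Theorem A for supersoluble $B$. It holds in every brace.

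**Proposition 2.** *An ideal $I$ of prime order which is central in $(B,+)$ lies in $\operatorname{Soc}(B)$.*

*Proof.* Let $0\ne x\in I$. The map $\varphi(b)=\lambda_x(b)-b$ takes values in the central subgroup $I$, so it is a homomorphism $(B,+)\to I$. It omits the value $-x$, since $\varphi(b)=-x$ would give $xb=b$. As $|I|$ is prime, $\varphi=0$. Thus $xb=x+b=b+x$ for all $b$. ∎

This gives [1, Theorem 3.27]: *a supersoluble brace has finite multipermutation level if and only if its additive group is nilpotent.* Here finite multipermutation level means that the iterated socle series reaches $B$ in finitely many steps.

Indeed, if $(B,+)$ is nilpotent, the factors of prime order in a defining series are additively central. By Proposition 2, every factor of that series then lies in the socle of the corresponding quotient, so the socle series reaches $B$. Conversely, a socle series reaching $B$ is a central series of $(B,+)$.

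### Square-free order

By [1, Theorem 3.8], a finite brace is supersoluble if both its groups have cyclic Sylow subgroups. Damele [3, Theorem B] removed the multiplicative hypothesis, using results of Rump on cyclic braces. Here is a direct proof of the stronger statement. Its only outside input is the classical fact that a finite group with cyclic Sylow subgroups is metacyclic, and hence supersoluble [6, 10.1.10].

**Proposition 3.** *A finite brace whose additive Sylow subgroups are cyclic is supersoluble. In particular, every brace of square-free order is supersoluble.*

*Proof.* By induction it suffices to find an ideal of prime order when $B\neq0$. Apply Corollary 1 to the trivial brace on $(B,+)$. It gives a characteristic Sylow tower of $(B,+)$, starting with the Sylow subgroup $P$ for the largest prime $p$. Being $\lambda$-invariant, $P$ is also a subgroup of $(B,\cdot)$.

For $a\in P$, the automorphism $\lambda_a$ has $p$-power order. It acts trivially on each factor of the tower above $P$, since these are cyclic $q$-groups with $q<p$. It therefore acts trivially on $(B,+)/P$. (Argue up the tower modulo $P$: if $\lambda_a(b)=b+c$ and $\lambda_a(c)=c$, then $\lambda_a^k(b)=b+kc$, so $c$ has $p$-power order and is zero.) Hence $ab=a+\lambda_a(b)\in b+P=bP$ for all $b\in B$, and $P$ is an ideal.

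The set $A=\{a\in P:\lambda_a|_P=\mathrm{id}\}$ is a normal subgroup of $(B,\cdot)$. It is non-zero because $|\operatorname{Aut}(P,+)|<|P|$. The two operations agree on $A$, so $A$ is a subgroup of the cyclic group $(P,+)$. Its subgroup of order $p$ is characteristic in both $(A,\cdot)$ and $(P,+)$, and is therefore an ideal of $B$. ∎
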